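\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[T1]{fontenc}

\newcommand{\inv}{^{-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mlog}{m_{\mathrm{log}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the optimal Katznelson-Tzafriri rate]
{A short proof of the optimal Katznelson-Tzafriri rate of decay on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a power-bounded operator on a Hilbert space whose spectrum meets the unit circle only at the point $1$. Ng and Seifert proved that a resolvent bound $\|R(e^{i\theta},T)\|\le m(|\theta|)$ implies the optimal decay estimate $\|T^n(I-T)\|=O(m\inv(n))$ whenever the function $m$ has reciprocally positive increase. We give a short elementary proof of this theorem in its full generality. The argument uses one polynomial identity, the Cauchy-Schwarz inequality and Parseval's identity for finite sums, and it yields an explicit constant.
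\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1986 Katznelson and Tzafriri \cite{KT86} identified the power-bounded operators whose consecutive powers approach one another in norm.

\begin{thm}\label{thm:KT}
For an operator $T$ on a Banach space with $\sup_{n\ge0}\|T^n\|<\infty$, the differences $T^n(I-T)$ tend to zero in norm as $n\to\infty$ exactly when the unit circle $\TT$ contains no point of $\sigma(T)$ other than possibly $1$.
\end{thm}

The speed of this convergence matters in applications, for instance to Markov chains and iterative methods; see the survey \cite{BatSei22}. It is governed by the growth of the resolvent near $1$. Suppose that $\sigma(T)\cap\TT=\{1\}$ and that
\begin{equation}\label{eq:res}
\|R(e^{i\theta},T)\|\le m(|\theta|),\quad 0<|\theta|\le\pi,
\end{equation}
where $m\colon(0,\pi]\to(0,\infty)$ is continuous and non-increasing. Seifert \cite{Sei15, Sei16} showed that $\|T^n(I-T)\|=O(\mlog\inv(cn))$ for every $c\in(0,1)$, where $\mlog(\ep)=m(\ep)\log(1+m(\ep)/\ep)$. In general the logarithm is needed \cite[Th.~3.6]{Sei16}, but it can be dropped if the space is a Hilbert space and $m$ is a multiple of a power \cite[Th.~3.10]{Sei16}. This is the discrete counterpart of the Borichev-Tomilov theorem \cite{BorTom10}. A second proof of it, based on fractional powers and an operator matrix, is given in \cite[Th.~3.4]{BatSei22}.

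Building on the work of Rozendaal, Seifert and Stahn \cite{RSS19} on $C_0$-semigroups, Ng and Seifert \cite[Th.~2.3]{NgSei20} established the Hilbert space estimate
\begin{equation}\label{eq:rate}
\|T^n(I-T)\|=O\big(m\inv(n)\big),\quad n\to\infty,
\end{equation}
for all functions $m$ of \emph{reciprocally positive increase}. They also showed that, under natural assumptions, neither the rate nor the condition on $m$ can be improved \cite[Prop.~2.1 and~4.1]{NgSei20}. Their proof of \eqref{eq:rate} splits a weighted orbit into two parts by means of a smooth frequency cut-off. One part is handled by Parseval's theorem and a passage to the boundary of the unit disk. The other requires repeated summation by parts and a hierarchy of kernel estimates.

The purpose of this note is to give a much simpler proof of their result, which appears below as Theorem~\ref{thm:main}. We work with the operator polynomials
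\begin{equation}\label{eq:Q}
Q_N(\lambda)=\frac{1}{N+1}\sum_{j=0}^N\lambda^{N-j}T^j,\quad \lambda\in\CC,\ N\in\ZZ_+.
\end{equation}
Replacing $\lambda$ by $T$ turns $(1-\lambda)Q_N(\lambda)^{k+1}$ into $T^{(k+1)N}(I-T)$. In Proposition~\ref{prp:key} we deduce from this that the norm of the latter operator is controlled by the maximum of $|1-\lambda|\,\|Q_N(\lambda)\|^k$ over $\TT$. The theorem then follows by summing a geometric progression.

Several of the ingredients have been used before. Obtaining decay from an averaged orbit through the Cauchy-Schwarz inequality and Parseval's identity is a standard technique in the subject \cite{BaChTo16, BorTom10, NgSei20, RSS19}. Our choice of the exponent $k$, and the distinction between $|\theta|\le m\inv(n)$ and $|\theta|\ge m\inv(n)$, are taken from \cite{NgSei20, RSS19}. For $\lambda\in\TT$ the operator $\lambda^{-N}Q_N(\lambda)$ is a Ces\`aro mean of $\lambda\inv T$, and L\'eka \cite{Lek09} used such means to prove an unquantified Katznelson-Tzafriri theorem on Hilbert spaces. Proposition~\ref{prp:key} is also akin to the polynomial estimates of Peller \cite{Pel82} and to their derivation by transference in Haase \cite{Haa11}. The closest later work known to us is that of Wakaiki \cite[Th.~3.1 and Lem.~3.3]{Wak26}. Adapting a technique from \cite[Th.~4.7]{BaChTo16}, he characterises the decay of $\|T^nS\|$, for $S$ commuting with $T$, by the growth of $\|R(\lambda,T)^kS\|$ as $|\lambda|\to1+$. What we add is the use of powers of $Q_N$ in place of powers of the resolvent, together with the substitution which produces the operator $I-T$ from the scalar $1-\lambda$. Remark~\ref{rem:comp} describes the steps this saves. None of the results just cited is used in the proof.

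Throughout, spaces are complex, operators are bounded and linear, and $R(\lambda,T)=(\lambda-T)\inv$ for $\lambda$ outside the spectrum $\sigma(T)$. We write $\NN$ for the positive integers and $\ZZ_+$ for the non-negative integers. For a power-bounded operator $T$ we set $K=\sup_{n\ge0}\|T^n\|$, so that $K\ge1$. If $m\colon(0,\pi]\to(0,\infty)$ is continuous, non-increasing and unbounded, we put
$$m\inv(s)=\inf\{\ep\in(0,\pi]:m(\ep)\le s\},\quad s\ge m(\pi).$$
Then $m\inv(s)\in(0,\pi]$ and $m(m\inv(s))=s$.

\section{The optimal upper bound}\label{sec:main}

We begin with an inequality which holds for every power-bounded operator on a Hilbert space $X$, whatever its spectrum. The Hilbert space structure enters only through Parseval's identity
\begin{equation}\label{eq:Parseval}
\frac{1}{2\pi}\int_{-\pi}^\pi\bigg\|\sum_{j=0}^d e^{ij\theta}x_j\bigg\|^2\,\dd\theta=\sum_{j=0}^d\|x_j\|^2,\quad x_0,\dots,x_d\in X,
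\end{equation}
which is verified by expanding the square.

\begin{prp}\label{prp:key}
Let $T$ be a power-bounded operator on a Hilbert space $X$. Let $n\in\ZZ_+$ and $k\in\NN$, and put $N=\lfloor n/(k+1)\rfloor$. Then
$$\|T^n(I-T)\|\le (k+1)^{1/2}K^2\max_{\lambda\in\TT}|1-\lambda|\,\|Q_N(\lambda)\|^k.$$
\end{prp}

\begin{proof}
Denote the maximum by $M$, let $d=(k+1)N+1$ and expand
$$(1-\lambda)Q_N(\lambda)^{k+1}=\sum_{j=0}^d\lambda^jB_j,$$
where each $B_j$ is a polynomial in $T$. This is an identity between polynomials in the commuting variables $\lambda$ and $T$, so we may substitute $T$ for $\lambda$. In doing so we turn $Q_N(\lambda)$ into $T^N$. Multiplying the result by $T^r$, where $r=n-(k+1)N\ge0$, gives
$$T^n(I-T)=\sum_{j=0}^dT^{r+j}B_j.$$
Let $x\in X$. The sum has $d+1\le(k+1)(N+1)$ terms, so by the Cauchy-Schwarz inequality
$$\|T^n(I-T)x\|^2\le K^2(k+1)(N+1)\sum_{j=0}^d\|B_jx\|^2.$$
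Two applications of \eqref{eq:Parseval} show that
$$\begin{aligned}
\sum_{j=0}^d\|B_jx\|^2&=\frac{1}{2\pi}\int_{-\pi}^\pi\big\|(1-e^{i\theta})Q_N(e^{i\theta})^{k+1}x\big\|^2\,\dd\theta\\
&\le\frac{M^2}{2\pi}\int_{-\pi}^\pi\|Q_N(e^{i\theta})x\|^2\,\dd\theta
=\frac{M^2}{(N+1)^2}\sum_{j=0}^N\|T^jx\|^2\le\frac{M^2K^2\|x\|^2}{N+1}.
\end{aligned}$$
Hence $\|T^n(I-T)x\|^2\le(k+1)K^4M^2\|x\|^2$.
\end{proof}

Following \cite{NgSei20}, a non-increasing function $m\colon(0,\pi]\to(0,\infty)$ is said to have \emph{reciprocally positive increase} if there are $c\in(0,1]$, $\alpha>0$ and $\ep_0\in(0,\pi]$ such that $m(\ep/t)\ge ct^\alpha m(\ep)$ for all $t\ge1$ and $\ep\in(0,\ep_0]$. Such a function is unbounded, and there exist $k\in\NN$ and $C\ge1$ for which
\begin{equation}\label{eq:pos_inc}
\frac{m(\theta)}{m(\ep)}\le C\Big(\frac{\ep}{\theta}\Big)^{1/k},\quad 0<\ep\le\theta\le\pi.
\end{equation}
Indeed, let $\theta'=\ep_0\theta/\pi$. If $\ep\le\theta'$ then $m(\theta)\le m(\theta')\le c\inv(\ep/\theta')^\alpha m(\ep)$ by the definition, and if $\ep>\theta'$ then $m(\theta)\le m(\ep)\le c\inv(\ep/\theta')^\alpha m(\ep)$ trivially. So we may take $C=c\inv(\pi/\ep_0)^\alpha$ and $k=\lceil1/\alpha\rceil$.

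We can now prove the theorem of Ng and Seifert.

\begin{thm}\label{thm:main}
Let $T$ be a power-bounded operator on a Hilbert space, with $\sigma(T)\cap\TT\subseteq\{1\}$. Assume that \eqref{eq:res} holds for a continuous non-increasing function $m\colon(0,\pi]\to(0,\infty)$ of reciprocally positive increase. Then
$$\|T^n(I-T)\|=O\big(m\inv(n)\big),\quad n\to\infty.$$
More precisely, if $k\in\NN$ and $C\ge1$ satisfy \eqref{eq:pos_inc}, then for all integers $n\ge m(\pi)$
\begin{equation}\label{eq:explicit}
\|T^n(I-T)\|\le(k+1)^{1/2}K^2\big(2(k+1)CK\big)^k\,m\inv(n).
\end{equation}
\end{thm}

\begin{proof}
Put $\ep=m\inv(n)$, $N=\lfloor n/(k+1)\rfloor$ and $L=2(k+1)CK$. Since $|1-e^{i\theta}|\le|\theta|$, it suffices by Proposition~\ref{prp:key} to show that
\begin{equation}\label{eq:goal}
|\theta|\,\|Q_N(e^{i\theta})\|^k\le L^k\ep,\quad |\theta|\le\pi.
\end{equation}
For $|\theta|\le\ep$ this holds because $\|Q_N(e^{i\theta})\|\le K\le L$. For $\ep\le|\theta|\le\pi$ we sum the geometric progression in \eqref{eq:Q} to get
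$$Q_N(e^{i\theta})=\frac{1}{N+1}R(e^{i\theta},T)\big(e^{i(N+1)\theta}-T^{N+1}\big).$$
As $(k+1)(N+1)>n=m(\ep)$, it follows from \eqref{eq:res} and \eqref{eq:pos_inc} that
$$\|Q_N(e^{i\theta})\|\le\frac{2Km(|\theta|)}{N+1}\le2(k+1)K\frac{m(|\theta|)}{m(\ep)}\le L\Big(\frac{\ep}{|\theta|}\Big)^{1/k}.$$
Taking $k$-th powers gives \eqref{eq:goal}.
\end{proof}

For the most common resolvent bounds the constant in \eqref{eq:explicit} depends only on $K$.

\begin{ex}
Suppose, in the setting of Theorem~\ref{thm:main}, that $\ep\mapsto\ep\, m(\ep)$ is non-increasing. Then \eqref{eq:pos_inc} holds with $k=C=1$, and therefore
$$\|T^n(I-T)\|\le4\sqrt2\,K^3\,m\inv(n),\quad n\ge m(\pi).$$
This applies to $m(\ep)=A\ep^{-\beta}$ with $A>0$ and $\beta\ge1$, for which $m\inv(n)=(A/n)^{1/\beta}$. It also applies to $m(\ep)=A\ep\inv\log(e\pi/\ep)$, which describes the resolvent growth of the Toeplitz operator in \cite[Ex.~3.1]{NgSei20} and leads to the rate $O(n\inv\log n)$.
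\end{ex}

We close by comparing the proof with the earlier approaches.

\begin{rem}\label{rem:comp}
\leavevmode
\begin{enumerate}
\item[(a)] The proof in \cite{NgSei20} works with powers of $R(e^{i\theta},T)$, which blow up at $\theta=0$. This is why a cut-off is introduced there, and most of the work goes into estimating the part of the orbit that has been cut off. In our proof the bound $\|Q_N(e^{i\theta})\|\le K$ replaces all of that work. Since $Q_N$ is a polynomial, no limiting argument is needed either.
\item[(b)] One can instead avoid the singularity by moving to a circle of radius $r>1$, as in \cite{Wak26}. To reach Theorem~\ref{thm:main} in this way one represents $T^n$ by a Cauchy integral of a power of the resolvent and estimates this integral using Parseval's identity for the associated power series. One must then carry the bound \eqref{eq:res} over from $\TT$ to the larger circle, and finally estimate $R(\lambda,T)^k(I-T)$ there, absorbing the additional terms caused by the operator factor $I-T$. The proof above involves only finite sums, uses \eqref{eq:res} on the circle where it is given, and has only the scalar factor $1-\lambda$ to deal with.
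\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{BaChTo16}
C.J.K. Batty, R. Chill and Y. Tomilov,
Fine scales of decay of operator semigroups,
\emph{J. Eur. Math. Soc.} \textbf{18} (2016), 853--929.

\bibitem{BatSei22}
C.J.K. Batty and D. Seifert,
Some developments around the Katznelson-Tzafriri theorem,
\emph{Acta Sci. Math. (Szeged)} \textbf{88} (2022), 53--84; arXiv:2204.13411.

\bibitem{BorTom10}
A. Borichev and Y. Tomilov,
Optimal polynomial decay of functions and operator semigroups,
\emph{Math. Ann.} \textbf{347} (2010), 455--478.

\bibitem{Haa11}
M. Haase,
Transference principles for semigroups and a theorem of Peller,
\emph{J. Funct. Anal.} \textbf{261} (2011), 2959--2998.

\bibitem{KT86}
Y. Katznelson and L. Tzafriri,
On power bounded operators,
\emph{J. Funct. Anal.} \textbf{68} (1986), 313--328.

\bibitem{Lek09}
Z. L\'eka,
A Katznelson-Tzafriri type theorem in Hilbert spaces,
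\emph{Proc. Amer. Math. Soc.} \textbf{137} (2009), 3763--3768.

\bibitem{NgSei20}
A.C.S. Ng and D. Seifert,
Optimal rates of decay in the Katznelson-Tzafriri theorem for operators on Hilbert spaces,
\emph{J. Funct. Anal.} \textbf{279} (2020), 108799; arXiv:2002.06236.

\bibitem{Pel82}
V.V. Peller,
Estimates of functions of power bounded operators on Hilbert spaces,
\emph{J. Operator Theory} \textbf{7} (1982), 341--372.

\bibitem{RSS19}
J. Rozendaal, D. Seifert and R. Stahn,
Optimal rates of decay for operator semigroups on Hilbert spaces,
\emph{Adv. Math.} \textbf{346} (2019), 359--388.

\bibitem{Sei15}
D. Seifert,
A quantified Tauberian theorem for sequences,
\emph{Studia Math.} \textbf{227} (2015), 183--192.

\bibitem{Sei16}
D. Seifert,
Rates of decay in the classical Katznelson-Tzafriri theorem,
\emph{J. Anal. Math.} \textbf{130} (2016), 329--354.

\bibitem{Wak26}
M. Wakaiki,
Characterization of decay rates for discrete operator semigroups,
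\emph{Studia Math.} \textbf{286} (2026), no.~2; arXiv:2412.19534.

\end{thebibliography}

\end{document}
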